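\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\F{\mathbb F}
\def\ep{\mathbf e_p}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cU{\mathcal U}
\def\cV{\mathcal V}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\bb{\mathbf b}
\def\bx{\mathbf x}
\def\by{\mathbf y}
\def\bz{\mathbf z}
\DeclareMathOperator*{\Avg}{\mathbb E}

\begin{document}

\title[The range of cancellation in multilinear sums]
{The exact range of cancellation in multilinear exponential sums with general weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate $n$-linear exponential sums over arbitrary subsets of $\F_p$ of sizes
$X_1\ge\dots\ge X_n$, with weights which may each depend on all but one of the
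variables. We show that such sums cancel uniformly if and only if $X_n\to\infty$ and
$X_1\cdots X_n/p\to\infty$. When $X_n\ge p^{\delta}$ and $X_1\cdots X_n\ge p^{1+\delta}$
we save a factor $p^{\delta/(2\cdot3^{n-2})-o(1)}$. This improves a theorem of Kerr and
Macourt and, already for constant weights, bounds of Bourgain and Shkredov. The proofs
use the Szemer\'edi--Trotter theorem in prime fields to merge the variables two at a
time. We give an application to Weyl sums over generalized arithmetic progressions.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be prime, let $\ep(u)=\exp(2\pi iu/p)$ and let $\cX_1,\dots,\cX_n\subseteq\F_p$
be nonempty sets of cardinalities $X_1\ge\dots\ge X_n$. We study the sums
\begin{equation}\label{eq:S}
S=\sum_{x_1\in\cX_1}\cdots\sum_{x_n\in\cX_n}
\omega_1(\bx)\cdots\omega_n(\bx)\,\ep(x_1\cdots x_n),
\end{equation}
where each $\omega_i$ is a complex function with $|\omega_i|\le1$ which does not depend
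on $x_i$. For $n=2$ Vinogradov's inequality gives $|S|\le(pX_1X_2)^{1/2}$.

For larger $n$, estimates based on the sum-product phenomenon go back to Bourgain,
Glibichuk and Konyagin~\cite{BGK}. Bourgain~\cite{Bou} proved that if the weights are
constant, $p$ is large and
\begin{equation}\label{eq:range}
X_n\ge p^{\delta},\qquad X_1\cdots X_n\ge p^{1+\delta},
\end{equation}
then $|S|\le X_1\cdots X_np^{-\eta}$ with $\eta=(\delta/n)^{O(n)}$.
Shkredov~\cite{Shk} raised this to $\eta=\delta/(c_1\log(c_2n/\delta))^n$ with absolute
constants $c_1,c_2$. Bounds of this kind can be transferred to general weights by $n$
applications of the Cauchy--Schwarz inequality, as in~\cite[Section~4]{KM}, at the price
of dividing $\eta$ by $2^n$.

Stronger bounds for general weights are known when the sets are larger. For $n=3,4$ see
Petridis and Shparlinski~\cite{PS}, and the refinements in~\cite{Mac,MPSS,Shk}. Kerr and
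Macourt~\cite[Theorem~1.1]{KM} treated every $n\ge4$. They assume $X_1X_n^{1/2}\le p$
and that $X_2$ is not much larger than $p^{1/2}$, and their bound has the form
\begin{equation}\label{eq:KM}
S\ll_n X_1\cdots X_n\biggl(\frac1{X_n}+\frac{p}{X_1X_n^{1/2}}
\prod_{i=2}^{n-1}X_i^{-\theta_i/(n-2)+o(1)}\biggr)^{1/2^n}
\end{equation}
with explicit exponents $\theta_i\le2-2^{2-n}$ depending on $X_i$. For sets of equal
size this is trivial below $p^{2/7}$, however many variables there are.

We determine the whole range in which~\eqref{eq:S} cancels, with no loss of
$p^{\varepsilon}$ or of a power of $\log p$. Rather than removing the weights first, we
merge two variables into one and obtain a sum of the same type with one variable fewer.
The new variable is about as well spread as a set whose size is the product of the two
old sizes. That fact follows from the sharp Szemer\'edi--Trotter theorem over $\F_p$,
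proved recently by Lewko~\cite{Lew} and independently by Miao and Xie~\cite{MX}, which is
the only result we use without proof. The general plan of accumulating the sizes of the
sets through sums and products comes from~\cite{Bou}.

Sets are denoted by calligraphic letters and their cardinalities by the corresponding
roman letters. We write $\Avg$ for a uniform average and put $L_i=1+\log X_i$. Constants
implied by $\ll$ and $O$ are absolute, and in particular independent of $n$, unless a
subscript indicates otherwise.

\subsection{Main Results}
In the following statements $S$ is the sum~\eqref{eq:S}, and nothing is assumed about
the sets beyond the ordering $X_1\ge\dots\ge X_n\ge1$.

\begin{theorem}\label{thm:main}
For every $n\ge2$,
\[
S\ll X_1\cdots X_n\biggl(\max_{2\le j\le n}X_j^{-1/(2\cdot3^{n-j})}
+\Bigl(\frac{pL_3\cdots L_n}{X_1\cdots X_n}\Bigr)^{1/(2\cdot3^{n-2})}\biggr).
\]
\end{theorem}

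Thus under~\eqref{eq:range}, for fixed $n$ and arbitrary weights, we may take
$\eta=\delta/(2\cdot3^{n-2})-o(1)$. As an example, take six sets of size $X$. The bound
of~\cite{KM} needs $X$ to exceed roughly $p^{8/27}$, whereas Theorem~\ref{thm:main} gives
\[
S\ll X^6\Bigl(\frac1X+\frac{p(\log p)^4}{X^6}\Bigr)^{1/162},
\]
a power saving for $X\ge p^{1/6+\varepsilon}$. With a smaller exponent the logarithms
can be removed altogether.

\begin{theorem}\label{thm:logfree}
For every $n\ge2$,
\[
S\ll X_1\cdots X_n\Bigl(\frac1{X_n}+\frac p{X_1\cdots X_n}\Bigr)^{1/(3\cdot4^{n-2})}.
\]
\end{theorem}

Both terms are necessary, so this settles when there is cancellation.

\begin{cor}\label{cor:threshold}
Let $\mathfrak S$ be the maximum of $|S|/(X_1\cdots X_n)$ over all weights and all
subsets of $\F_p$ of the given cardinalities, and let
$\Theta=\min\{1,\,1/X_n+p/(X_1\cdots X_n)\}$. Then
\[
\Theta\ll\mathfrak S\ll\Theta^{1/(3\cdot4^{n-2})}.
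\]
In particular, for fixed $n$, we have $\mathfrak S\to0$ if and only if $X_n\to\infty$
and $X_1\cdots X_n/p\to\infty$.
\end{cor}

If a few of the cardinalities already have product larger than $p$, it pays to merge
only the corresponding variables.

\begin{theorem}\label{thm:large}
For $2\le m\le n$,
\begin{equation}\label{eq:large1}
S\ll X_1\cdots X_n\Bigl(\frac1{X_n}+\frac{pL_3\cdots L_m}{X_1\cdots X_m}
\Bigr)^{1/(2^{n-m+1}3^{m-2})}.
\end{equation}
For $n\ge4$ we also have
\begin{equation}\label{eq:large2}
S\ll X_1\cdots X_n\Bigl(\frac1p+\frac{L_n}{X_n^2}
+\frac{pL_3L_4}{X_1X_2X_3X_4}\Bigr)^{1/(3\cdot2^{n-1})}.
\end{equation}
\end{theorem}

We check in Section~\ref{sec:large} that~\eqref{eq:large2} implies~\eqref{eq:KM} for all
cardinalities allowed in~\cite{KM}, equal or not.

Although the range is optimal, we do not claim that the exponents are. An exponent of
order $2^{-n}$ is what the method of Babai, Nisan and Szegedy~\cite{BNS} gives for such
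weights even when every $\cX_i=\F_p$, and it is natural to ask for that order throughout
the range. The bound~\eqref{eq:large1} achieves it when $m$ is bounded, but we have not
been able to replace the base $3$ by $2$ in Theorem~\ref{thm:main}.

Finally, a proper generalized arithmetic progression of rank $r$ is a set
\begin{equation}\label{eq:gap}
\cA=\{g_0+g_1h_1+\dots+g_rh_r:\ 1\le h_j\le H_j\}\subseteq\F_p
\end{equation}
with $A=H_1\cdots H_r$. In~\cite[Theorem~1.4]{KM} an unspecified power saving is
obtained for Weyl sums of degree $d$ over $\cA$ when $A\ge p^{1/d+\varepsilon}$. We give
an explicit bound which needs only $A/p^{1/d}\to\infty$.

\begin{theorem}\label{thm:gap}
Let $\cA$ be a proper generalized arithmetic progression of rank $r$ and let
$F\in\F_p[x]$ have degree $d$ with $2\le d<p$. Then
\[
\sum_{a\in\cA}\ep(F(a))\ll rd\,A\Bigl(\frac1A+\frac p{A^d}\Bigr)^{1/(3\cdot4^{d-2}+rd)}.
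\]
\end{theorem}

\section{Multilinear Exponential Sums}

\subsection{Merging two variables}
Let $N(\cX_1,\dots,\cX_n)$ be the supremum of $|S|/(X_1\cdots X_n)$ over the weights.
It is symmetric in its arguments, which need not be ordered by size.

The induction uses a mean square version of $N$. Fix nonempty sets
$\cY_1,\cY_2,\ldots\subseteq\F_p$ of any sizes. For a map $\phi$ from a finite set $\cU$
to $\F_p$ put
\[
\|\phi\|_k=\sup\biggl(\Avg_{\by\in\cY_1\times\dots\times\cY_k}
\Bigl|\sum_{u\in\cU}\ep(\phi(u)y_1\cdots y_k)\prod_{i=1}^k\omega_i(u,\by)\Bigr|^2
\biggr)^{1/2},
\]
the supremum being over functions $|\omega_i|\le1$ with $\omega_i$ independent of $y_i$.
Define the energy
\[
E(\phi)=|\{(u,u')\in\cU^2:\ \phi(u)=\phi(u')\}|.
\]
For nonempty $\cA\subseteq\F_p$ with inclusion map $\iota$, let $M_k(\cA)=\|\iota\|_k/A$.
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:NM}
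N(\cA,\cY_1,\dots,\cY_k)\le M_k(\cA)\le1.
\end{equation}
When $k=1$ the weight depends only on $u$. Extending the sum over $y_1$ to $\F_p$ and
using orthogonality gives Vinogradov's inequality in the form
\begin{equation}\label{eq:vin}
\|\phi\|_1^2\le pE(\phi)/Y_1.
\end{equation}
For general $k$, the next lemma passes from sets to maps without a logarithmic loss.

\begin{lemma}\label{lem:layers}
Let $\phi:\cU\to\F_p$, let $T\ge U$ be positive and let $0<\gamma\le1/3$. There is a
partition of $\cU$ into sets $\cU_j$, on each of which $\phi$ is injective, such that
\begin{equation}\label{eq:layers}
\frac1T\sum_jU_j^{1-\gamma}\le2\Bigl(\frac{E(\phi)}{T^2}\Bigr)^{\gamma}.
\end{equation}
Consequently, if $\alpha,\beta\ge0$ and $M_k(\cA)\le\alpha+\beta A^{-\gamma}$ for all
nonempty $\cA\subseteq\F_p$, then
\[
\frac{\|\phi\|_k}{T}\le\alpha+2\beta\Bigl(\frac{E(\phi)}{T^2}\Bigr)^{\gamma}.
\]
\end{lemma}

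\begin{proof}
We may assume that $\cU$ is nonempty. Number the elements of each fibre of $\phi$ by
$1,2,\dots$ and let $\cU_j$ consist of the elements numbered $j$. Then $\sum_jU_j\le T$
and $\sum_jjU_j\le E(\phi)$. Put $J=E(\phi)/T$ and $w_j=1+j/J$, so that
\[
\sum_jw_jU_j\le2T,\qquad\sum_{j\ge1}w_j^{-2}\le\int_0^\infty\frac{dt}{(1+t/J)^2}=J.
\]
Since $(1-\gamma)/\gamma\ge2$, H\"older's inequality gives
\[
\sum_jU_j^{1-\gamma}\le\Bigl(\sum_jw_jU_j\Bigr)^{1-\gamma}
\Bigl(\sum_jw_j^{-(1-\gamma)/\gamma}\Bigr)^{\gamma}\le2T^{1-\gamma}J^{\gamma},
\]
which is~\eqref{eq:layers}. For the last assertion, identify $\cU_j$ with $\phi(\cU_j)$
and use Minkowski's inequality to get $\|\phi\|_k\le\sum_jU_jM_k(\phi(\cU_j))$.
\end{proof}

We use two ways of merging nonempty sets $\cB,\cC\subseteq\F_p$. For $b_0\in\cB$ and
$c_0\in\cC$ define
\[
\phi_{b_0,c_0}(b,c)=b_0c_0-(b-b_0)(c-c_0),\qquad
(b,c)\in(\cB\setminus\{b_0\})\times\cC.
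\]
For $\bb=(b_1,b_2,b_3,b_4)\in\cB^4$ define
\[
\psi_{\bb}(c,c')=(b_1-b_2)c+(b_3-b_4)c',\qquad(c,c')\in\cC^2.
\]
We write $\sum_{\bb}^*$ for a sum over those $\bb\in\cB^4$ with $b_1\ne b_2$ and
$b_3\ne b_4$.

\begin{lemma}\label{lem:merge}
Let $k\ge2$ and let $\cB,\cC$ be the sets $\cA,\cY_k$, in either order. Then
\begin{align}
M_k(\cA)^6&\le\frac8{B^3}
+4\Avg_{b_0,c_0}\Bigl(\frac{\|\phi_{b_0,c_0}\|_{k-1}}{BC}\Bigr)^2,\label{eq:merge6}\\
M_k(\cA)^8&\le\frac2B
+\frac1{B^4}\sideset{}{^*}\sum_{\bb}\Bigl(\frac{\|\psi_{\bb}\|_{k-1}}{C^2}\Bigr)^2.
\label{eq:merge8}
\end{align}
\end{lemma}

\begin{proof}
Choose weights attaining the supremum in $M_k(\cA)$. Write $\bz=(y_1,\dots,y_{k-1})$ and
rename the variables $a\in\cA$, $y_k\in\cY_k$ as $b\in\cB$, $c\in\cC$ in the appropriate
order. For fixed $\bz$ let
\[
f(b,c)=\ep(bc\,y_1\cdots y_{k-1})\prod_{i=1}^{k-1}\omega_i(b,c,\bz).
\]
Let $G$ be the $B\times C$ matrix with entries $f(b,c)/\sqrt{BC}$, and let
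$\sigma=\sigma(\bz)$ be its operator norm, which is also that of its transpose. For
fixed $\bz$ the remaining weight $\omega_k$ is a function of $a$ alone, so
$\Avg_{y_k}|\Avg_a\omega_kf|^2\le\sigma^2$. Hence
\begin{equation}\label{eq:sigma}
M_k(\cA)^q\le\Avg_{\bz}\sigma(\bz)^q\qquad(q\ge2).
\end{equation}

Let $D$ be the diagonal part of $GG^*$, whose entries lie in $[0,1/B]$, and put
$H=(GG^*-D)G$. As $GG^*G$ has operator norm $\sigma^3$, we have
$\sigma^3\le\sigma/B+\|H\|_{\mathrm{HS}}$, where $\|\cdot\|_{\mathrm{HS}}$ is the
Hilbert--Schmidt norm. So either $\sigma^2\le2/B$ or $\sigma^3\le2\|H\|_{\mathrm{HS}}$.
Writing out the entries of $H$, in both cases
\begin{equation}\label{eq:hexagon}
\sigma^6\le\frac8{B^3}+4\Avg_{b_0,c_0}\biggl|\frac1{BC}\sum_{b\ne b_0}\sum_c
f(b_0,c)\overline{f(b,c)}f(b,c_0)\biggr|^2.
\end{equation}
Since $b_0c-bc+bc_0=\phi_{b_0,c_0}(b,c)$, the summand equals
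\[
\ep\bigl(\phi_{b_0,c_0}(b,c)\,y_1\cdots y_{k-1}\bigr)\prod_{i=1}^{k-1}
\omega_i(b_0,c,\bz)\overline{\omega_i(b,c,\bz)}\omega_i(b,c_0,\bz).
\]
For fixed $b_0,c_0$, the $i$th factor of the product is a function of $u=(b,c)$ and
$\bz$ which is bounded by $1$ and independent of $y_i$. It is therefore an admissible
weight in $\|\phi_{b_0,c_0}\|_{k-1}$. Averaging~\eqref{eq:hexagon} over $\bz$ and
using~\eqref{eq:sigma} proves~\eqref{eq:merge6}.

Next, $\sigma^4\le\|GG^*\|_{\mathrm{HS}}^2
=\Avg_{b_1,b_2}|\Avg_cf(b_1,c)\overline{f(b_2,c)}|^2$. Squaring gives
\[
\sigma^8\le\Avg_{\bb\in\cB^4}\Bigl|\Avg_{c,c'}
f(b_1,c)\overline{f(b_2,c)}f(b_3,c')\overline{f(b_4,c')}\Bigr|^2.
\]
The tuples with $b_1=b_2$ or $b_3=b_4$ contribute at most $2/B$. For any other $\bb$,
the product is $\ep(\psi_{\bb}(c,c')y_1\cdots y_{k-1})$ times admissible weights, as
before. Averaging over $\bz$ proves~\eqref{eq:merge8}.
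\end{proof}

\subsection{Estimates for the energies}
We need the following case of~\cite[Theorem~1]{Lew}; see also~\cite[Theorem~1.1]{MX}.

\begin{lemma}\label{lem:ST}
The number of incidences between $P$ points and $R$ lines in $\F_p^2$ is at most
$3(PR)^{2/3}+P+R+PR/p$.
\end{lemma}

Consider the point set $\cB\times\cC$, where $B\le C$ and $P=BC$. For a nonvertical line
$\ell$ let $i(\ell)$ be the number of these points on $\ell$, so that
$i(\ell)\le B\le P^{1/2}$. Suppose that $\tau\ge\tau_0=2(1+P/p)$ and that $R$
nonvertical lines have $i(\ell)\ge\tau$. Lemma~\ref{lem:ST} gives
$R\tau/2\le3(PR)^{2/3}+P$, so $R\ll P^2/\tau^3+P/\tau$. As $R=0$ unless
$\tau\le P^{1/2}$, we obtain
\begin{equation}\label{eq:rich}
|\{\ell\text{ nonvertical}:\ i(\ell)\ge\tau\}|\ll P^2/\tau^3\qquad(\tau\ge\tau_0).
\end{equation}

The first energy estimate is the count of collinear triples of Elekes and
Ruzsa~\cite{ER}. For its connection with products of shifted sets, see~\cite{RN} over
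the reals and~\cite[Section~5]{MX} over $\F_p$. We include the proof for sets of
different sizes.

\begin{lemma}\label{lem:triples}
If $B\le C$, then
\[
\Avg_{b_0,c_0}\frac{E(\phi_{b_0,c_0})}{(BC)^2}\ll\frac1p+\frac{1+\log B}{BC}.
\]
\end{lemma}

\begin{proof}
For $b,b'\ne b_0$, the equation $(b-b_0)(c-c_0)=(b'-b_0)(c'-c_0)$ says that $(b',c)$ and
$(b,c')$ lie on the same nonvertical line through $(b_0,c_0)$. Thus
\[
\sum_{b_0,c_0}E(\phi_{b_0,c_0})=\sum_{\ell\text{ nonvertical}}i(\ell)(i(\ell)-1)^2.
\]
Since $\sum_\ell i(\ell)(i(\ell)-1)\le P^2$, the lines with $i(\ell)<\tau_0$ contribute
at most $\tau_0P^2$. By~\eqref{eq:rich}, each of the $O(1+\log B)$ dyadic ranges between
$\tau_0$ and $B$ contributes $O(P^2)$. Now divide by $P^3$.
\end{proof}

For the maps $\psi_{\bb}$, the logarithm disappears if we take a moment of order less
than one.

\begin{lemma}\label{lem:fractional}
If $B\le C$, then
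\[
\frac1{B^4}\sideset{}{^*}\sum_{\bb}\Bigl(\frac{E(\psi_{\bb})}{C^4}\Bigr)^{2/3}
\ll\Bigl(\frac1p+\frac1{BC}\Bigr)^{2/3}.
\]
\end{lemma}

\begin{proof}
For nonempty $\cA\subseteq\F_p$ and $v\in\F_p^*$ let
\[
q_{\cA}(v)=A^{-4}|\{(a_1,a_2,a_3,a_4)\in\cA^4:\ a_1+va_2=a_3+va_4\}|.
\]
We first show that for any $\cV\subseteq\F_p^*$,
\begin{equation}\label{eq:directions}
\sum_{v\in\cV}q_{\cA}(v)\ll\frac{V^{1/2}}A+\frac V{A^2}+\frac Vp.
\end{equation}
Assume $V\ge1$ and take the point set $\cA\times\cA$. Then $A^4q_{\cA}(v)$ is the sum of
$i(\ell)^2$ over the parallel lines $x+vy=\mathrm{const}$. Over all $v\in\cV$, and for
$\tau\ge\tau_0$, the lines with $i(\ell)<\tau$ contribute at most $V\tau A^2$.
By~\eqref{eq:rich} and dyadic summation, the others contribute $O(A^4/\tau)$. The choice
$\tau=\tau_0+AV^{-1/2}$ gives~\eqref{eq:directions}.

Put $\lambda=1/p+1/(BC)$ and $\cV=\{v\in\F_p^*:q_{\cC}(v)\ge t\lambda\}$.
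Applying~\eqref{eq:directions} to $\cC$ gives $Vt\lambda\ll V^{1/2}/C+V\lambda$. If $t$
exceeds a suitable absolute constant, the last term can be absorbed, and
\[
V^{1/2}\ll\frac1{t\lambda C}\le\frac{\min\{B,p^{1/2}\}}t.
\]
Here we used $\lambda\ge1/(BC)$ and $\lambda\ge(pBC)^{-1/2}\ge1/(Cp^{1/2})$.

We have $E(\psi_{\bb})/C^4=q_{\cC}(v)$ with $v=(b_3-b_4)/(b_1-b_2)$, and a given $v$
arises from at most $B^4q_{\cB}(v)$ tuples $\bb$. By~\eqref{eq:directions} applied to
$\cB$, the number of tuples in our sum with $E(\psi_{\bb})/C^4\ge t\lambda$ is therefore
\[
\ll B^4\Bigl(\frac{V^{1/2}}B+\frac V{B^2}+\frac Vp\Bigr)\ll\frac{B^4}t.
\]
This last bound is trivial for bounded $t$, so it holds for all $t\ge1$. Splitting
dyadically, the quantity in the lemma is
$O(\lambda^{2/3}(1+\sum_{j\ge0}2^{2j/3-j}))=O(\lambda^{2/3})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Write $l_i=1+\log Y_i$, so that $1\le l_i\le Y_i$, and put
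\[
\gamma_k=\frac1{2\cdot3^{k-1}},\qquad
\alpha_k=\max_{1\le i\le k}Y_i^{-\gamma_{k+1-i}},\qquad
\Delta_k=\frac{p\,l_2\cdots l_k}{Y_1\cdots Y_k}.
\]
We show that there is an absolute constant $K\ge1$ such that, for all $k\ge1$ and all
nonempty $\cA\subseteq\F_p$,
\begin{equation}\label{eq:claim}
M_k(\cA)\le K\biggl(\alpha_k+\Bigl(\frac{1+\Delta_k}A\Bigr)^{\gamma_k}\biggr).
\end{equation}
For $k=1$ this follows from~\eqref{eq:vin}. Let $k\ge2$, assume~\eqref{eq:claim} for
$k-1$, and write $\gamma=\gamma_{k-1}$. Let $\cB,\cC$ be $\cA,\cY_k$, ordered so that
$B\le C$, and let $Q_{b_0,c_0}=E(\phi_{b_0,c_0})/(BC)^2$. By~\eqref{eq:vin} if $k=2$,
and by Lemma~\ref{lem:layers} if $k\ge3$,
\[
\frac{\|\phi_{b_0,c_0}\|_{k-1}}{BC}
\le K\Bigl(\alpha_{k-1}+2\bigl((1+\Delta_{k-1})Q_{b_0,c_0}\bigr)^{\gamma}\Bigr).
\]
Lemma~\ref{lem:triples} gives $\Avg Q_{b_0,c_0}\ll1/p+l_k/(AY_k)$. Moreover, since
$A\le p$ and $l_i\le Y_i$,
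\begin{equation}\label{eq:product}
(1+\Delta_{k-1})\Bigl(\frac1p+\frac{l_k}{AY_k}\Bigr)
=\frac1p+\frac{l_k}{AY_k}+\frac{\Delta_{k-1}}p+\frac{\Delta_k}A
\le\frac1{Y_1}+\frac{2+\Delta_k}A.
\end{equation}
We insert these bounds in~\eqref{eq:merge6}, using the concavity of
$t\mapsto t^{2\gamma}$ and the inequality $Y_1^{-\gamma}\le\alpha_{k-1}$. This gives
\[
M_k(\cA)^6\ll\frac1{B^3}
+K^2\biggl(\alpha_{k-1}^2+\Bigl(\frac{1+\Delta_k}A\Bigr)^{2\gamma}\biggr).
\]
Now $\gamma/3=\gamma_k$, $\alpha_{k-1}^{1/3}\le\alpha_k$ and
$B^{-1/2}\le Y_k^{-1/2}+A^{-1/2}\le\alpha_k+A^{-\gamma_k}$. Taking sixth roots we
obtain~\eqref{eq:claim} with $K_0K^{1/3}$ in place of $K$, where $K_0\ge1$ is absolute
and independent of $K$. The induction closes with $K=K_0^{3/2}$.

Finally take $k=n-1$, $\cA=\cX_1$ and $\cY_i=\cX_{i+1}$. Then
$A^{-\gamma_k}\le X_2^{-\gamma_k}\le\alpha_k$, and the theorem follows
from~\eqref{eq:NM} and~\eqref{eq:claim}.\qed

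\subsection{Proof of Theorem~\ref{thm:logfree}}
Again let $\cY_i=\cX_{i+1}$, but now put
\[
\gamma_k=\frac1{3\cdot4^{k-1}},\qquad\Delta_k=\frac p{Y_1\cdots Y_k}.
\]
We show that for an absolute $K\ge1$, all $1\le k\le n-1$ and all nonempty $\cA$,
\begin{equation}\label{eq:claim2}
M_k(\cA)\le K\biggl(X_n^{-\gamma_k}+\Bigl(\frac{1+\Delta_k}A\Bigr)^{\gamma_k}\biggr).
\end{equation}
For $k=1$ we have $M_1(\cA)\le\min\{1,(\Delta_1/A)^{1/2}\}\le(\Delta_1/A)^{1/3}$.
Let $k\ge2$, assume~\eqref{eq:claim2} for $k-1$, and write $\gamma=\gamma_{k-1}\le1/3$.
Choose $\cB,\cC$ as before and let $Q_{\bb}=E(\psi_{\bb})/C^4$. By
Lemma~\ref{lem:layers},
\[
\frac{\|\psi_{\bb}\|_{k-1}}{C^2}
\le K\Bigl(X_n^{-\gamma}+2\bigl((1+\Delta_{k-1})Q_{\bb}\bigr)^{\gamma}\Bigr).
\]
Since $2\gamma\le2/3$, H\"older's inequality and Lemma~\ref{lem:fractional} give
\[
\frac1{B^4}\sideset{}{^*}\sum_{\bb}Q_{\bb}^{2\gamma}
\ll\Bigl(\frac1p+\frac1{AY_k}\Bigr)^{2\gamma}.
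\]
The inequality~\eqref{eq:product} remains valid with every $l_i$ replaced by $1$. Also
$Y_1\ge X_n$ and $1/B\le X_n^{-2\gamma}+A^{-2\gamma}$. Hence~\eqref{eq:merge8} gives
\[
M_k(\cA)^8\ll K^2\biggl(X_n^{-2\gamma}+\Bigl(\frac{1+\Delta_k}A\Bigr)^{2\gamma}\biggr).
\]
This is~\eqref{eq:claim2} with constant $O(K^{1/4})$, which is at most $K$ if $K$ is a
large enough absolute constant. The case $k=n-1$, $\cA=\cX_1$ and~\eqref{eq:NM} prove
the theorem.\qed

\subsection{Proof of Corollary~\ref{cor:threshold}}
The upper bound follows from Theorem~\ref{thm:logfree}. In the examples below, weights
which are not mentioned equal $1$. Fix $x^*\in\cX_n$, let $\omega_1$ be the indicator of
$x_n=x^*$ and let $\omega_n=\ep(-x_1\cdots x_{n-1}x^*)$. This shows that
$\mathfrak S\ge1/X_n$.

It remains to show that $\mathfrak S\gg\theta$, where
$\theta=\min\{1,p/(X_1\cdots X_n)\}$, and by the first example we may assume
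$\theta X_n\ge6$. Take $\cX_i=\{1,\dots,X_i\}$ and let $\omega_1$ be the indicator of
$x_n\le\theta X_n/6$. At least $\theta X_1\cdots X_n/12$ terms survive. Each has
$1\le x_1\cdots x_n\le p/6$, and so has real part at least $1/2$. Thus
$\mathfrak S\ge\theta/24$.\qed

\subsection{Proof of Theorem~\ref{thm:large}}\label{sec:large}
We remove the superfluous variables by the usual differencing
argument~\cite{BNS,KM,PS}. For $j\ge3$, apply the Cauchy--Schwarz inequality to the
average over $x_1,\dots,x_{j-1}$, expand the square and separate the terms $x_j=x_j'$.
This gives
\[
N(\cX_1,\dots,\cX_j)^2\le\frac1{X_j}
+\max_{\xi\in\F_p^*}N(\xi\cX_1,\cX_2,\dots,\cX_{j-1}).
\]
Suppose that $K\ge2$, that $1/X_n\le\rho\le1$, and that $N\le K\rho$ for all $m$-tuples
of sets of cardinalities $X_1,\dots,X_m$. Since $1+K\le K^2$, induction on $j$ gives
\begin{equation}\label{eq:descent}
N(\cX_1,\dots,\cX_n)\le K\rho^{1/2^{n-m}}.
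\end{equation}
This conclusion is trivial if $\rho>1$. By Theorem~\ref{thm:main} we may take
\[
\rho=\Bigl(\frac1{X_n}+\frac{pL_3\cdots L_m}{X_1\cdots X_m}\Bigr)^{1/(2\cdot3^{m-2})},
\]
which proves~\eqref{eq:large1}.

Let $\Xi$ be the expression in parentheses in~\eqref{eq:large2}. By~\eqref{eq:descent}
it suffices to prove that $N(\cX_1,\dots,\cX_4)\ll\Xi^{1/24}$. For any nonempty
$\cY\subseteq\F_p$, apply~\eqref{eq:NM} and~\eqref{eq:merge6} with $\cA=\cC=\cX_2$,
$\cY_1=\cY$ and $\cY_2=\cB=\cX_3$. By~\eqref{eq:vin} and Lemma~\ref{lem:triples},
\begin{equation}\label{eq:three}
N(\cY,\cX_2,\cX_3)\ll X_3^{-1/2}+\Bigl(1+\frac{pL_3}{X_2X_3}\Bigr)^{1/6}Y^{-1/6}.
\end{equation}
In the quadrilinear sum, two applications of the Cauchy--Schwarz inequality duplicate
$x_1$ and $x_4$ and eliminate $\omega_1$ and $\omega_4$. With $u=(x_1,x_1',x_4,x_4')$
and $\phi(u)=(x_1-x_1')(x_4-x_4')$, they give
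\[
\Bigl(\frac{|S|}{X_1X_2X_3X_4}\Bigr)^4\le
\Bigl|\Avg_{u,x_2,x_3}\Omega_2(u,x_3)\Omega_3(u,x_2)\,\ep(\phi(u)x_2x_3)\Bigr|
\]
for some $\Omega_2,\Omega_3$ bounded by $1$. The terms with $x_4=x_4'$ contribute at
most $1/X_4$. Restrict $\phi$ to the set $\cU$ of remaining $u$, and put $T=X_1^2X_4^2$.
Splitting each fibre of $\phi$ according to $(x_4',x_1')$, the Cauchy--Schwarz
inequality and Lemma~\ref{lem:triples}, with $\cB=\cX_4$ and $\cC=\cX_1$, give
\[
\frac{E(\phi)}{T^2}\le\Avg_{x_4',x_1'}\frac{E(\phi_{x_4',x_1'})}{(X_1X_4)^2}
\ll\frac1p+\frac{L_4}{X_1X_4}.
\]
Partition $\cU$ as in Lemma~\ref{lem:layers}, apply~\eqref{eq:three} with
$\cY=\phi(\cU_j)$, and sum using~\eqref{eq:layers} with $\gamma=1/6$. We get
\[
N(\cX_1,\dots,\cX_4)^4\ll X_4^{-1/2}
+\Bigl(1+\frac{pL_3}{X_2X_3}\Bigr)^{1/6}\Bigl(\frac1p+\frac{L_4}{X_1X_4}\Bigr)^{1/6}
\ll\Xi^{1/6},
\]
because $(1+\log x)/x^2$ decreases for $x\ge1$. This proves~\eqref{eq:large2}.\qed

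\medskip
We now compare~\eqref{eq:large2} with~\eqref{eq:KM}. Let $W$ be the second term in
parentheses in~\eqref{eq:KM}. The geometric mean of $X_2,\dots,X_{n-1}$ is at most
$(X_2X_3)^{1/2}$, and $\theta_i\le2-2^{2-n}$. Therefore
\[
\frac{pL_3L_4}{X_1X_2X_3X_4}\ll_nWX_n^{-1/2}.
\]
The hypothesis $X_1X_n^{1/2}\le p$ gives $p^{-2/3}\le1/X_n$. Hence
\[
\Xi^{2/3}\ll_nX_n^{-1}+W^{2/3}X_n^{-1/3}\ll X_n^{-1}+W.
\]
Raising this to the power $2^{-n}$ shows that~\eqref{eq:large2} implies~\eqref{eq:KM}.

\section{Weyl Sums Over Generalized Arithmetic Progressions}

\subsection{Proof of Theorem~\ref{thm:gap}}
Let $\cA$ be as in~\eqref{eq:gap} and put $\Theta=1/A+p/A^d$. We may assume that
$\Theta<1$. Let
\[
\kappa=\Theta^{1/(3\cdot4^{d-2}+rd)},\qquad
\cB=\{g_1h_1+\dots+g_rh_r:\ 0\le h_j\le\kappa H_j\}.
\]
Since $\kappa<1$ and $\cA$ is proper, the listed elements of $\cB$ are distinct, so
$B\ge\kappa^rA$. Translation by a sum of $d$ elements of $\cB$ moves at most
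$rd\kappa A$ elements of $\cA$ out of $\cA$. Hence
\[
\sum_{a\in\cA}\ep(F(a))
=\sum_{a\in\cA}\ \Avg_{b_1,\dots,b_d\in\cB}\ep(F(a+b_1+\dots+b_d))+O(rd\kappa A).
\]
Let $\xi$ be $d!$ times the leading coefficient of $F$, which is nonzero as $d<p$. For
fixed $a$, every monomial of $F(a+b_1+\dots+b_d)-\xi b_1\cdots b_d$ omits one of the
variables $b_i$, and so can be absorbed into a weight. By Theorem~\ref{thm:logfree},
each inner average has absolute value at most
\[
N(\xi\cB,\cB,\dots,\cB)\ll\Bigl(\frac1B+\frac p{B^d}\Bigr)^{1/(3\cdot4^{d-2})}
\le(\kappa^{-rd}\Theta)^{1/(3\cdot4^{d-2})}=\kappa.
\]
Summing over $a$ completes the proof.\qed

\end{document}
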